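# A short proof of the bridge theorem for quadratic harnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryc and Wesołowski proved that a bridge of a standard quadratic harness can be transformed into a standard quadratic harness on $(0,\infty)$, and they computed its five parameters. We give a short, self-contained proof. The transformation sends lines to lines, so it sends chords of one process to chords of the other. The five parameters are then the Taylor coefficients of a single quadratic polynomial.

## 1. Known results and what is new

Quadratic harnesses and their five parameters were introduced by Bryc, Matysiak and Wesołowski [2]. The bridge theorem is due to Bryc and Wesołowski [1, Theorem 2.2]; we use the numbering of the arXiv version. It extends the classical transformation of the Brownian bridge into Brownian motion.

The only proof I know is the one in [1]. It computes the covariance of the bridge and then applies a standardization theorem [1, Theorem 3.1], which rests on a matrix calculus for quadratic harnesses. The later papers [4, 5] recall and use that standardization procedure.

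**What is new is the proof.** It uses none of the auxiliary results of [1]:

| Ingredient in [1] | What replaces it |
|---|---|
| Matrix identity for slope and intercept (Lemma 4.1) | Two points determine a line |
| Transformation laws for the mean, covariance, conditional variance and normalizing factor (Proposition 3.3), and the standardization theorem (Theorem 3.1) | One pathwise identity, (9) below |
| Covariance-matrix and trace identities (Lemma 4.2, Proposition 3.4) | The variances of two uncorrelated variables |
| Two-time conditional covariances and martingale convergence (§4.4) | One-time moments, uniform integrability and Cauchy–Schwarz |

The proof also weakens the hypothesis $K(\ell)>0$ of [1] to $K(\ell)\ne0$, which excludes only deterministic bridges. It supplies a sign argument that is missing in [1] for bounded time intervals (Section 4.3).

Several ideas come from earlier work. Averaging the conditional variance and moving the conditioning times to the ends of the bridge are both in [1]. That Möbius time changes preserve linear regressions and quadratic conditional variances is noted in [1, 3]. The limit $u\to\infty$ in Step 3 is the usual way to show that a standard harness is a martingale [6].

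## 2. Statement

Identify the line $L(t)=at+b$ with the pair $(a,b)$. Let $U$ be a process on an open interval. For $s<u$, let
$$\mathcal F^U_{s,u}=\sigma(U_t:\ t\le s\text{ or }t\ge u),$$
and let the **chord** $U^{s,u}$ be the random line through $(s,U_s)$ and $(u,U_u)$:
$$U^{s,u}=\Big(\frac{U_u-U_s}{u-s},\ \frac{uU_s-sU_u}{u-s}\Big).$$

A square-integrable process $U$ is a **quadratic harness** with polynomial $K$, of degree at most two, if for all $s<t<u$
$$
\mathbb E(U_t\mid\mathcal F^U_{s,u})=U^{s,u}(t),\qquad
\operatorname{Var}(U_t\mid\mathcal F^U_{s,u})=F_{t,s,u}\,K(U^{s,u}),
\tag{1}
$$
where $F_{t,s,u}$ is non-random. It is **standard**, written $U\in QH(\eta,\theta;\sigma,\tau;\gamma)$, if its time interval lies in $(0,\infty)$, $\mathbb EU_t=0$, $\mathbb EU_sU_t=\min(s,t)$, and
$$
K(a,b)=1+\theta a+\eta b+Q(a,b),\qquad Q(a,b)=\tau a^2-(1-\gamma)ab+\sigma b^2 .
\tag{2}
$$

A process $(X_x)_{r<x<v}$ is a **bridge** of $Z$ between $(r,z_r)$ and $(v,z_v)$ if the following hold.

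- **(B1)** In probability, $X_x\to z_r$ as $x\downarrow r$ and $X_x\to z_v$ as $x\uparrow v$.
- **(B2)** The finite-dimensional laws of $X$ are absolutely continuous with respect to those of $Z$.
- **(B3)** Let $\mathbf s<\mathbf t<\mathbf u$ be finite sets of times in $(r,v)$, and let $g$ be integrable. If $\mathbb E(g(Z_{\mathbf t})\mid Z_{\mathbf s},Z_{\mathbf u})=h(Z_{\mathbf s},Z_{\mathbf u})$, then the same identity holds for $X$.

These are Definitions 1.5 and 1.1 of [1]. As there, the conclusion of (B3) is understood to include the integrability of $g(X_{\mathbf t})$. Section 4.2 shows that nothing depends on this convention.

**Theorem.** *Let $Z\in QH(\eta,\theta;\sigma,\tau;\gamma)$ on an open interval containing $r<v$. Let $X$ be a bridge of $Z$ between $(r,z_r)$ and $(v,z_v)$, and let*
$$\ell=(p,q)=\Big(\frac{z_v-z_r}{v-r},\ \frac{vz_r-rz_v}{v-r}\Big)$$
*be the line through these points. Assume $K(\ell)\neq0$.*

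*Then $D=v(1+r\sigma)+\tau-r\gamma$ is nonzero and has the sign of $K(\ell)$. With $M=\sqrt{K(\ell)/D}$, the process*
$$
Y_t=\frac{\sqrt v}{(v-r)M}\Big(\big(1+\tfrac tv\big)X_{(t+r)/(1+t/v)}-\tfrac tv z_v-z_r\Big),\qquad t>0,
\tag{3}
$$
*belongs to $QH(\tilde\eta,\tilde\theta;\tilde\sigma,\tilde\tau;\tilde\gamma)$ on $(0,\infty)$, where*
$$
\begin{gathered}
\tilde\eta=\frac{v\eta-\theta-2\tau p+2\sigma vq-(1-\gamma)(vp-q)}{\sqrt v\,MD},\\[4pt]
\tilde\theta=\frac{\sqrt v\,\big(\theta-r\eta+2\tau p-2r\sigma q-(1-\gamma)(q-rp)\big)}{MD},\\[4pt]
\tilde\sigma=\frac{\sigma v^2+(1-\gamma)v+\tau}{vD},\qquad
\tilde\tau=\frac{v\big(\sigma r^2+(1-\gamma)r+\tau\big)}{D},\qquad
\tilde\gamma=\frac{v\gamma-r(v\sigma+1)-\tau}{D}.
\end{gathered}
$$

The case $K(\ell)>0$ is exactly [1, Theorem 2.2], where $p,q$ are written $\Delta_{r,v},\widetilde\Delta_{r,v}$.

## 3. Proof

**Step 1. The factor $F$ of $Z$.** Fix $s<t<u$ and put $P=(Z_u-Z_s)/(u-s)$. The variables $Z_s$ and $P$ are centered and uncorrelated, with variances $s$ and $1/(u-s)$. Since $Z^{s,u}=(P,\,Z_s-sP)$,
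$$
\mathbb EK(Z^{s,u})=1+\sigma s+\frac{Q(1,-s)}{u-s}=\frac{u(1+s\sigma)+\tau-s\gamma}{u-s},
$$
$$
\mathbb E\operatorname{Var}(Z_t\mid\mathcal F^Z_{s,u})=t-\mathbb E\big(Z_s+(t-s)P\big)^2=\frac{(t-s)(u-t)}{u-s}>0 .
$$
Averaging (1) therefore gives
$$
F_{t,s,u}=\frac{(t-s)(u-t)}{u(1+s\sigma)+\tau-s\gamma},
\tag{4}
$$
with a nonzero denominator. In particular $D\ne0$.

**Step 2. The mean and variance of $X$.** By the tower property, the formulas (1) for $Z$ remain true when we condition on finitely many times in $(r,s]\cup[u,v)$ that include $s$ and $u$. By (B3), applied to $g(y)=y$ and $g(y)=y^2$, these formulas pass to $X$. By the $\pi$–$\lambda$ theorem, $X$ satisfies (1) with the same $K$ and $F$.

Fix $x\in(r,v)$ and let $s\downarrow r$, $u\uparrow v$. By (B1), $X^{s,u}\to\ell$ in probability. Hence (1) and (4) give, in probability,
$$
\mathbb E(X_x\mid\mathcal F^X_{s,u})\to\ell(x),\qquad
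\mathbb E(X_x^2\mid\mathcal F^X_{s,u})\to\ell(x)^2+\frac{K(\ell)}{D}(x-r)(v-x).
$$
The conditional expectations of a fixed integrable variable are uniformly integrable, so we may take expectations:
$$
\mathbb EX_x=\ell(x),\qquad \operatorname{Var}X_x=\frac{K(\ell)}{D}(x-r)(v-x).
\tag{5}
$$
A variance is nonnegative, so $D$ has the sign of $K(\ell)$, and $M>0$ is well defined.

**Step 3. Chords go to chords.** Put
$$\varphi(t)=\frac{v(t+r)}{t+v},\qquad c(t)=\frac{M\sqrt v\,(v-r)}{t+v}.$$
Then (3) reads
$$
X_{\varphi(t)}=\ell(\varphi(t))+c(t)Y_t .
\tag{6}
$$
Since $c>0$ and $\varphi$ is an increasing bijection from $(0,\infty)$ to $(r,v)$, we have $\mathcal F^Y_{s,u}=\mathcal F^X_{\varphi(s),\varphi(u)}$. Moreover,
$$
t\,c(t)=M\sqrt v\,\big(\varphi(t)-r\big),\qquad c(t)=\frac M{\sqrt v}\big(v-\varphi(t)\big).
\tag{7}
$$
To a line $L=(a,b)$ associate the line
$$
L^*(x)=\ell(x)+aM\sqrt v\,(x-r)+b\,\frac M{\sqrt v}\,(v-x).
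\tag{8}
$$
By (6) and (7), for every line $L$ and every $t>0$,
$$
X_{\varphi(t)}-L^*(\varphi(t))=c(t)\,\big(Y_t-L(t)\big).
\tag{9}
$$

Take $L=Y^{s,u}$. The right side of (9) vanishes at $t=s$ and $t=u$, so $L^*$ is the chord $X^{\varphi(s),\varphi(u)}$. Thus, for $s<t<u$ and given $\mathcal F^Y_{s,u}$, the left side has mean zero and variance a non-random multiple of $K(L^*)$. Dividing by $c(t)$ shows that $Y$ is a quadratic harness with polynomial
$$\widetilde K(L)=K(L^*)/K(\ell).$$

We check that $Y$ is standard. Clearly $\widetilde K(0,0)=1$. By (5) and the product of the two identities (7), $\operatorname{Var}X_{\varphi(t)}=t\,c(t)^2$. So (5) and (6) give $\mathbb EY_t=0$ and $\mathbb EY_t^2=t$. For $s<t<u$, the first formula in (1) gives
$$
\mathbb EY_sY_t=\frac{u-t}{u-s}\,s+\frac{t-s}{u-s}\,\mathbb EY_sY_u .
$$
Since $|\mathbb EY_sY_u|\le\sqrt{su}$, letting $u\to\infty$ yields $\mathbb EY_sY_t=s$.

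**Step 4. The coefficients of $\widetilde K$.** Put $\alpha=a\sqrt v$ and $\beta=b/\sqrt v$. By (8),
$$L^*=\ell+M(\alpha-\beta,\ v\beta-r\alpha).$$
The partial derivatives of $K$ at $\ell$ are
$$k_1=\theta+2\tau p-(1-\gamma)q,\qquad k_2=\eta+2\sigma q-(1-\gamma)p.$$
Expand $K$ about $\ell$ and divide by $K(\ell)=M^2D$:
$$
\begin{aligned}
\widetilde K(a,b)=1&+\frac{k_1-rk_2}{MD}\,\alpha+\frac{vk_2-k_1}{MD}\,\beta
+\frac{Q(1,-r)}{D}\,\alpha^2+\frac{Q(1,-v)}{D}\,\beta^2\\
&-\frac{2\tau+(1-\gamma)(r+v)+2\sigma rv}{D}\,\alpha\beta .
\end{aligned}
$$
The coefficients of $a,b,a^2,b^2$ are the stated $\tilde\theta,\tilde\eta,\tilde\tau,\tilde\sigma$. Finally, $\alpha\beta=ab$ and the last numerator equals $D-\big(v\gamma-r(v\sigma+1)-\tau\big)$, so the coefficient of $ab$ is $-(1-\tilde\gamma)$. Comparison with (2) completes the proof. $\qquad\blacksquare$

Formula (5) did not use $K(\ell)\ne0$. If $K(\ell)=0$, it shows that $X_x=\ell(x)$ almost surely for each $x$.

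## 4. Complements

Nothing in this section is needed for the proof above.

### 4.1. The standardization theorem

The chord argument also proves the general result [1, Theorem 3.1], so the saving does not come from restricting to bridges.

Let $X$ be a quadratic harness with any quadratic polynomial $K$. Suppose its mean is a line $\ell$ with $K(\ell)>0$, and
$$\operatorname{Cov}(X_x,X_y)=A(x)B(y)\qquad(x\le y),$$
where $A,B$ are lines such that $AB>0$ and $A/B$ is strictly increasing on the time interval. Define $Y$ by
$$X_x=\ell(x)+B(x)\,Y_{A(x)/B(x)}.$$
Then $Y$ is centered and has covariance $\min(s,t)$. For $L=(a,b)$ put $L^*=\ell+aA+bB$. With $t=A(x)/B(x)$,
$$X_x-L^*(x)=B(x)\big(Y_t-L(t)\big).$$
As in Step 3, $Y$ is a standard quadratic harness with polynomial $K(\ell+aA+bB)/K(\ell)$. Its coefficients are the parameters listed in [1, Theorem 3.1].

### 4.2. Integrability of the bridge is automatic

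Suppose (B3) is assumed only for bounded $g$. By (B2) and monotone convergence, it extends to all $g\ge0$, with conditional expectations of nonnegative variables.

As in Step 2, $H_{s,u}=\mathbb E(X_x^2\mid X_s,X_u)$ then converges in probability to a finite constant $C$. For every $n$, conditional Jensen and bounded convergence give
$$\mathbb E\min(X_x^2,n)\le\mathbb E\min(H_{s,u},n)\longrightarrow\min(C,n).$$
Hence $\mathbb EX_x^2\le C<\infty$. Splitting $y$ into positive and negative parts now gives (B3) for $g(y)=y$. These are the only two cases of (B3) that we used.

### 4.3. The sign of $D$

In [1, §4.4], the inequality $D>0$ is deduced from the non-vanishing of $D$ as $v$ varies, without using $K(\ell)>0$. On $(0,\infty)$, non-vanishing does suffice, because $D>0$ for small $r$ and large $v$; see the proof of [2, Theorem 2.2]. On a bounded interval it does not suffice, as the following example shows.

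Let $N$ be the negative binomial Lévy process with $\mathbb EN_t=t$ and $\operatorname{Var}N_t=2t$. Let $\varepsilon$ be an independent fair sign, and put $U_t=\varepsilon(2N_t+t)$ for $t>0$. Then $U$ is centered, and $\mathbb EU_sU_t=s(8+9t)$ for $s\le t$.

Any one value of $U$ determines $\varepsilon$. Given $\mathcal F^U_{s,u}$, the increment $N_t-N_s$ is therefore beta-binomial, with $N_u-N_s$ trials and shape parameters $t-s$ and $u-t$. Hence $U$ satisfies (1) with conditional variance
$$\frac{(t-s)(u-t)}{u-s+1}\,(P^2-1),\qquad P=\frac{U_u-U_s}{u-s}.$$

Now put
$$Z_t=\tfrac38(1-t)\,U_{8t/(9(1-t))},\qquad 0<t<1.$$
This process is centered and has covariance $\min(s,t)$. A chord $(P,R)$ of $U$ becomes the chord $at+b=\tfrac13Pt+\tfrac38R(1-t)$ of $Z$, so $P=3(a+b)$. Thus $Z$ is a standard quadratic harness with $K(a,b)=1-9(a+b)^2$, that is, $Z\in QH(0,0;-9,-9;-17)$. For all $0<r<v<1$,
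$$D=-9(1-r)(1-v)-8(v-r)<0 .$$

The process $Z$ is Markov and continuous in probability, and it has discrete marginals. Conditioning it on an atom of $(Z_r,Z_v)$ therefore gives a bridge. If the corresponding increment of $N$ is positive, then $K(\ell)<0$. So the additional case covered by our theorem does occur.
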